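\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}\newcommand{\fH}{\mathfrak H}
\newcommand{\ii}{\sqrt{-1}}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\MStab}{MStab}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
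\DeclareMathOperator{\End}{End}\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pl}{Pl}\DeclareMathOperator{\Tw}{Tw}
\newcommand{\Aut}{\mathcal{A}ut^\circ}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[Multi-scale stability conditions beyond type $A$]
{Smooth compactifications of spaces of stability conditions:
all Dynkin quivers, and a criterion in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, M\"oller and So showed that for the $CY_3$-category of the
$A_n$-quiver the multi-scale stability conditions, taken up to $\bC$ and
autoequivalences, form a compact complex orbifold. We prove this for all
Dynkin quivers and all Calabi--Yau dimensions $N\geq2$.

For a large class of categories we then give a necessary and sufficient
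condition for the orbifold structure to exist. For non-degenerate
Jacobi-finite quivers with potential the condition holds if the mutation
class is finite. It fails for every quiver of infinite mutation type,
contrary to an expectation of these authors. The space is compact
precisely in Dynkin type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The manifold $\Stab(\cD)$ of stability conditions on a triangulated
category \cite{Bri07} carries commuting actions of $\bC$ and of the
autoequivalences. The double quotient is rarely compact, because some
objects can become much lighter than others. Barbieri, M\"oller and So
\cite{BMS} added boundary points that record such degenerations, modelled
on the multi-scale differentials of \cite{BCGGM}. In the form used here,
a \emph{multi-scale stability condition} consists of
\begin{itemize}[nosep]
\item a flag $\cD=\cV_0\supsetneq\dots\supsetneq\cV_L\supsetneq\cV_{L+1}=0$
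of thick subcategories, each generated by some of the simples of one
finite heart, and
\item stability conditions $\sigma_i$ on the quotients $\cV_i/\cV_{i+1}$,
taken up to the action of $\bC$ for $i\geq1$.
\end{itemize}
Definition~\ref{def:X} gives the details. We write $\MStab^\circ(\cD)$ for
the space of those belonging to a component $\Stab^\circ(\cD)$. We write
$\Aut(\cD)$ for the group of autoequivalences that preserve this
component, modulo those acting trivially on it.

The main result \cite[Theorem~1.1]{BMS} is the case $Q=A_n$, $N=3$ of our
first theorem.

\begin{theorem}\label{thm:dynkin}
Let $Q$ be a quiver of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, let
$N\geq2$, and let $\cD=\pvd(\Gamma_NQ)$ be the associated $CY_N$-category.
Then $\MStab^\circ(\cD)/\Aut(\cD)$ is a complex orbifold. Its quotient by
$\bC$ is a compact complex orbifold, which contains
$\bC\backslash\Stab^\circ(\cD)/\Aut(\cD)$ as the complement of a normal
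crossing divisor.
\end{theorem}

It is suggested in \cite[Section~1.2]{BMS} that the orbifold structure,
though not the compactness, should persist for general quiver categories,
or whenever $\Stab^\circ(\cD)$ is of tame type. The answer turns out to be
governed by the mutation type.

\begin{theorem}\label{thm:quivers}
Let $Q$ be a connected quiver without loops or $2$-cycles, $W$ a
non-degenerate Jacobi-finite potential, and $\cD=\pvd\Gamma(Q,W)$. Put
$\mathcal M=\MStab^\circ(\cD)/\Aut(\cD)$.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose the mutation class of $(Q,W)$ is finite up to
right-equivalence and rescaling of the potential. Then $\mathcal M$ and
$\bC\backslash\mathcal M$ are complex orbifolds with normal crossing
boundary.
\item If $Q$ is of infinite mutation type, then neither $\mathcal M$ nor
$\bC\backslash\mathcal M$ is locally compact.
\item The space $\bC\backslash\mathcal M$ is compact if and only if $Q$ is
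mutation equivalent to a Dynkin quiver.
\end{enumerate}
\end{theorem}

For acyclic quivers this is a complete trichotomy, by \cite{BR}. The space
$\bC\backslash\mathcal M$ is a compact orbifold for Dynkin quivers, a
non-compact orbifold for Euclidean and generalized Kronecker quivers, and
not an orbifold in all other cases. The hypothesis of~(i) holds whenever
$Q$ is of finite mutation type and its non-degenerate potential is unique
up to right-equivalence and rescaling. By \cite[Theorem~1.4]{GLS} this
covers the quivers of all marked surfaces other than the torus with one
boundary component and one marked point, the four-punctured sphere, and
closed surfaces with at most two punctures.

Both theorems come from a criterion that needs no Calabi--Yau property, no
geometric model and no tameness. Let $\cV$ be generated by some of the
simples of a finite heart. A \emph{twist} along $\cV$ is an autoequivalence
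that acts as an even shift on the stability conditions of $\cV$ and fixes
those of $\cD/\cV$, see Definition~\ref{def:twist}.

\begin{theorem}\label{thm:criterion}
Let $G\subset\Aut(\cD)$ and a set of hearts $\fH$ be as in
Assumption~\ref{ass}. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $\cA\in\fH$ and every $0\neq\cV\neq\cD$ generated by simples
of $\cA$, the group $G$ contains a non-trivial twist of $(\cA,\cV)$.
\item The spaces $\MStab^\circ(\cD)/G$ and
$\bC\backslash\MStab^\circ(\cD)/G$ are complex orbifolds. They contain
$\Stab^\circ(\cD)/G$ and $\bC\backslash\Stab^\circ(\cD)/G$ as complements of
normal crossing divisors.
\item Every point of $\bC\backslash\MStab^\circ(\cD)/G$ has a compact
neighborhood.
\end{enumerate}
\end{theorem}

\subsection{Techniques}
The central construction is \emph{plumbing}, which combines the levels
$\sigma_i$ into one stability condition on $\cD$. In \cite{BMS} a rotation
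of a lower level is followed through explicit simple tilts. This uses the
shape of quivers of type $A$ and that hearts have finitely many
indecomposables. In general the rotation passes through hearts of infinite
length, and we argue differently.

For each phase we glue the t-structures of the levels. The resulting family
of t-structures is not compatible with the plumbed central charge, but we
bound the error in terms of the ratios between the scales of the levels
(Lemma~\ref{lem:positivity}). The bound comes from the finite length of
the projective objects in a finite heart. It gives a support property that
is uniform up to the boundary. Bridgeland's deformation theorem then
extends plumbing from one obvious starting point to whole components of
the spaces $\Stab(\cV_i/\cV_{i+1})$.

The result is a manifold with corners $X$ on which $G$ acts properly.
One obtains $\MStab^\circ(\cD)$ by collapsing copies of $\bR^L$ in its
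boundary. If twists exist, these become compact tori in $X/G$, and
collapsing them undoes a real oriented blowup. Twists act unipotently on
$K(\cD)$, so the holomorphic coordinates need logarithmic corrections. If a
twist is missing, a non-compact set is collapsed and local compactness is
lost.

\subsection{Obstructions and remaining cases}
Tame type does not imply that twists exist, as the derived category of the
$A_2$-quiver shows (Example~\ref{ex:A2}). Theorem~\ref{thm:quivers} does not
decide the orbifold property if $Q$ is of finite mutation type while the
mutation class of $(Q,W)$ is infinite. Theorem~\ref{thm:criterion} applies
to such a pair, but we do not know whether its condition~(a) holds.

We only use flags that come from finite hearts. In Dynkin type this gives
exactly the set defined in \cite{BMS}, see Remark~\ref{rem:BMS}. In other
types it leaves out the horizontal degenerations discussed in
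\cite[Section~1.2]{BMS}. Theorem~\ref{thm:quivers}(iii) shows that further
boundary points are needed for every quiver that is not of Dynkin mutation
type. We do not construct them.

\subsection{Comparison to earlier work}
Multi-scale stability conditions, their plumbing and the use of twist
groups for charts are due to \cite{BMS}, following \cite{BCGGM}. Our proofs
are independent of the results of \cite{BMS}. We give $\MStab^\circ(\cD)$ the
quotient topology from $X$. For the $A_2$-quiver this is finer than the
horoball topology of \cite{BMS}, and the two agree after dividing by
$\Aut(\cD)$. For marked surfaces a compactification is also available on the
side of quadratic differentials, through \cite{BS} and \cite{BCGGM}. That
route is closed in type $E$. Our logarithmic corrections are analogues of
the perturbed periods of \cite{BCGGM} and of nilpotent orbits \cite{Sch}.

The closest precursor of Section~\ref{sec:plumb} is the work of Broomhead,
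Pauksztello, Ploog and Woolf \cite{BPPW}. They prove that gluing slicings
from $\cV$ and $\cD/\cV$ is unique and is an open condition, and they describe
the neighborhood of a given lax stability condition as a product. What we
need in addition is existence along whole components, with uniform mass
estimates. Our gluing follows the pattern of \cite[Th\'eor\`eme~1.4.10]{BBD},
with approximations in place of adjoint functors. For semiorthogonal
decompositions, stability conditions are glued in \cite{CP}, and a boundary
with corners is studied in \cite{HLR}. The constructions in
\cite{BDL,Bol,BPPW,HLR} enlarge the stability manifold before dividing by
autoequivalences and do not aim at a complex orbifold.

\section{Background and notation}

\subsection{Stability conditions and phase filtrations}
Categories are essentially small and $\bC$-linear. The group
$\Lambda=K(\cD)$ is free of finite rank $n\geq1$, and stability conditions
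$\sigma=(Z,\cP)$ have the support property with respect to $\Lambda$. Put
\[ e(\lambda)=\exp(-\pi\ii\,\lambda). \]
A number $\lambda\in\bC$ acts by
$\lambda\cdot(Z,\cP)=(e(\lambda)Z,\cP(\,\cdot+\Re\lambda))$, and an
autoequivalence by $g(Z,\cP)=(Z\circ g^{-1},g\cP)$. The shift $[1]$ acts as
$\lambda=1$. The mass $m_\sigma$ is subadditive on triangles
\cite[Proposition~3.3]{Ike}.

A \emph{phase filtration} $\cG$ is a family of bounded t-structures
$(\cG(>\theta),\cG(\leq\theta))$, $\theta\in\bR$, such that $\cG(>\theta)$
decreases with $\theta$ and $\cG(>\theta+1)=\cG(>\theta)[1]$. A similar
weakening of slicings is used in \cite{HLR}. We put
$\cG(a,b]=\cG(>a)\cap\cG(\leq b)$ and
\[
d(\cG,\cG')=\inf\{\varepsilon\geq0:\ \cG(>\theta+\varepsilon)\subset\cG'(>\theta),\
\cG'(>\theta+\varepsilon)\subset\cG(>\theta)\ \text{ for all }\theta\}.
\]
On slicings this is Bridgeland's distance. We use the following facts, see
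\cite[Lemma~6.4, Theorem~7.1]{Bri07} and \cite[Lemma~4.5]{Bri08}.
\begin{enumerate}[label=(B\arabic*)]
\item Two stability conditions with the same central charge and with
slicings at distance less than $1$ are equal.
\item Let $0<\varepsilon<1/8$ and suppose
$|Z'(E)-Z(E)|<\sin(\pi\varepsilon)|Z(E)|$ for all $\sigma$-semistable $E$. Then
the component of $\sigma$ contains some $\sigma'=(Z',\cP')$ with
$d(\cP,\cP')<\varepsilon$.
\end{enumerate}
In the situation of (B2) we also have
\begin{equation}\label{eq:mass2}
\tfrac12\,m_\sigma\leq m_{\sigma'}\leq 2\,m_\sigma .
\end{equation}
Indeed, let $s=\sin\pi\varepsilon$ and $c=\cos\pi\varepsilon$. Projecting onto
the ray of a semistable object gives $c\,m_{\sigma'}\leq(1+s)m_\sigma$ on
$\sigma$-semistables and $(c-s)m_\sigma\leq m_{\sigma'}$ on
$\sigma'$-semistables, and subadditivity does the rest. Hence on a compact
subset of a component the mass functions are uniformly comparable, and the
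slicings are at bounded distance.

The central charge is a local homeomorphism. So an autoequivalence that is
trivial on $\Lambda$ and fixes one stability condition fixes its whole
component.

\subsection{Finite hearts and Serre tilts}\label{sec:hearts}
Let $\cV\subset\cD$ be thick, with quotient functor $\pi$. We call $\cV$
\emph{standard} for the heart $\cA$ of a bounded t-structure if it consists
of the objects with cohomology in some Serre subcategory $\cB\subset\cA$.
Then $\cB=\cA\cap\cV$ is a heart of $\cV$, and $\cA/\cB$ is a heart of $\cD/\cV$
for which $\pi$ is t-exact, see \cite[Section~3]{CR} or
\cite[Proposition~2.20]{AGH}. Conversely, $\cV$ is standard if $\pi$ is
t-exact for some bounded t-structure on $\cD/\cV$.

\begin{lemma}\label{lem:unique}
If $\cV$ is standard for the t-structure $(\cD^>,\cD^\leq)$, then
\[ \cD^>=\{E:\ \pi E\in(\cD/\cV)^>,\ \Hom(E,\cV^\leq)=0\}. \]
In particular the t-structure is determined by the two that it induces.
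\end{lemma}
\begin{proof}
One inclusion is clear. If $E$ lies in the right hand side, its truncation
$E^\leq$ is killed by $\pi$ and so lies in $\cV^\leq$. Then the map
$E\to E^\leq$ vanishes, which forces $E^\leq=0$.
\end{proof}

A heart $\cA$ is \emph{finite} if it has finite length. Its simples then
form a basis of $\Lambda$, and its standard subcategories correspond to sets
of simples. We write $\ell(E)$ for the total length of the $\cA$-cohomology
of $E$. We write $\cA[a,b]$, $\cA[\leq b]$, $\cA[\geq a]$ for the extension
closure of the $\cA[k]$ with $k$ in the indicated range. The \emph{central}
stability condition of $\cA$ has $Z(S)=\ii$ for all simples. Its mass is
$\ell$, and we denote its slicing by $\cP_\cA$.

Let $\cV$ be standard for a finite heart $\cA$. The category
$\cB=\cA\cap\cV$ is both a torsion-free class and a torsion class. We call the
two resulting tilts $\cA^{(1)}$ and $\cA^{(-1)}$ the \emph{Serre tilts} at
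$\cV$. They keep $\cV$ standard, replace $\cB$ by $\cB[\pm1]$, and do not change
the quotient heart. They belong to the same component of $\Stab(\cD)$ as
$\cA$: give the simples in $\cB$ phase $1/4$ or $3/4$, give the others phase
$1/2$, and rotate.

\begin{assumption}\label{ass}
We fix a component $\Stab^\circ(\cD)$, a subgroup $G\subset\Aut(\cD)$
containing $[1]$, and a non-empty $G$-invariant set $\fH$ of hearts of
stability conditions in $\Stab^\circ(\cD)$ with the following property.
\begin{itemize}
\item[(F)] Every $\cA\in\fH$ is equivalent to the category of
finite-dimensional modules over a finite-dimensional algebra, and all its
Serre tilts lie in $\fH$.
\end{itemize}
\end{assumption}

Iterating the Serre tilts at $\cV$ gives hearts $\cA^{(m)}\in\fH$,
$m\in\bZ$, with $\cA^{(m)}\cap\cV=\cB[m]$ and quotient heart $\cA/\cB$. Their
simples are in natural bijection with those of $\cA$.

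Property (F) passes to a subquotient $\cV'/\cV''$, equipped with the hearts
induced by those members of $\fH$ for which $\cV''\subset\cV'$ are standard.
Indeed, Serre subcategories and Serre quotients of such module categories
are again of this form, and a Serre tilt at a subcategory between $\cV''$
and $\cV'$ keeps both standard.

\subsection{Ginzburg categories}
For a dg algebra $\Gamma$ let $\pvd\Gamma$ be the derived category of dg
modules with finite-dimensional total cohomology.

\begin{lemma}\label{lem:silting}
Suppose $H^k\Gamma$ is finite-dimensional for all $k$ and zero for $k>0$.
Then the iterated Serre tilts of the standard heart of $\pvd\Gamma$
satisfy~{\rm(F)}.
\end{lemma}
\begin{proof}
A basic silting object $P\in\per\Gamma$ defines a heart
$\cA_P\simeq\operatorname{mod}\End(P)$ with cohomology functor $\Hom(P,-)$,
namely the standard heart of its derived endomorphism algebra. A standard
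subcategory has the form $\cV=\{E:\Hom^\bullet(P',E)=0\}$ for a decomposition
$P=P'\oplus P''$. Let $P^*$ be the cone of a left
$\operatorname{add}(P')$-approximation of $P''$. Then $P'\oplus P^*$ is
silting \cite[Theorem~2.31]{AI}, and $\cV$ is standard for its heart. On
$\cV$ we have $\Hom(P^*,-)=\Hom(P''[1],-)$. For both silting objects, $\pi E$
lies in the quotient heart if and only if $\Hom(P',E[k])=0$ for $k\neq0$.
Hence $\cA_{P'\oplus P^*}=\cA_P^{(1)}$ by Lemma~\ref{lem:unique}. Right
approximations give $\cA_P^{(-1)}$.
\end{proof}

By \cite[Proposition~2.5]{KaY} the lemma applies to the Ginzburg algebras
$\Gamma_NQ$ of Dynkin quivers and $\Gamma(Q,W)$ of Jacobi-finite quivers with
potential. In Theorems~\ref{thm:dynkin} and~\ref{thm:quivers} we take the
component of the standard heart and $G=\Aut(\cD)$. We take for $\fH$ the
hearts reachable from the standard one by Serre tilts and elements of $G$.

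\section{Plumbing of stability conditions}\label{sec:plumb}

This section uses only property (F), so it applies to subquotients too.

\subsection{Gluing phase filtrations}
Fix $\cA\in\fH$ and a standard subcategory $\cV$. Let $\bar\ell(E)$ be the
total length of the cohomology of $\pi E$. The inclusion of $\cV$ has no
adjoints in general. The next lemma is a substitute, with control on the
size.

\begin{lemma}\label{lem:approx}
For every $N$ there is a constant $C$ such that every $E\in\cA[-N,N]$ lies
in triangles $E'\to E\to U$ and $U'\to E\to E''$ with $U,U'\in\cV$, with
$\ell(E'),\ell(E'')\leq C\bar\ell(E)$, and with
\[ \Hom(E',\cV\cap\cA[\leq N])=0=\Hom(\cV\cap\cA[\geq -N],E''). \]
\end{lemma}
\begin{proof}
By duality it suffices to find $E'$. We prove the assertion for
$E\in\cA[a,b]$ and arbitrary $N$ by induction on $b-a$, with the additional
conclusion $E'\in\cA[-C,C]$. Here $C$ depends on $a$, $b$ and $N$.

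If $a=b$ we may assume $E\in\cA$. Put $E^{(0)}=E$. Given
$E^{(k)}\in\cA^{(k)}$, let $E^{(k+1)}$ be its smallest subobject with quotient
in $\cV$. This object has no non-zero quotient in $\cV$, so it lies in
$\cA^{(k+1)}$. For the same reason it is a quotient of a sum of at most
$\bar\ell(E)$ indecomposable projectives of $\cA^{(k)}$. Its length in
$\cA^{(k)}$ is therefore at most a constant times $\bar\ell(E)$. Since
$\cA^{(k)}$ has finitely many simples, $\ell(E^{(k+1)})\leq C_k\bar\ell(E)$ and
$E^{(k+1)}\in\cA[-C_k,C_k]$ for some constant $C_k$. Take $E'=E^{(m)}$ with
$m>\max(N,0)$. The required vanishing holds because
$\cV\cap\cA[\leq N]\subset\cA^{(m)}[\leq-1]$.

If $a<b$, truncate $E_1\to E\to E_2$ with $E_1\in\cA[a+1,b]$ and
$E_2\in\cA[a,a]$. Choose $E_1'\to E_1$ by induction. Its cone $U_1$ has
cohomology in a range independent of $E$. Choose $E_2'\to E_2$ for a
parameter $N'\geq N$ so large that $\Hom(E_2',U_1[1])=0$. Then
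$E_2'\to E_2\to E_1[1]$ lifts to $E_1'[1]$. The lift defines an extension $E'$
of $E_2'$ by $E_1'$ and a map $E'\to E$ that is invertible in $\cD/\cV$.
Finally, $\bar\ell(E)=\bar\ell(E_1)+\bar\ell(E_2)$.
\end{proof}

A \emph{flag} for $\cA$ is a chain
$\cD=\cV_0\supsetneq\dots\supsetneq\cV_{L+1}=0$ of standard subcategories. Put
$\gr_i=\cV_i/\cV_{i+1}$, and let $\bar\cA_i$ be its induced heart.

\begin{prop}\label{prop:glue}
Let $\cG_i$ be phase filtrations on $\gr_i$ at finite distance from
$\cP_{\bar\cA_i}$. There is a unique phase filtration $\cG$ on $\cD$ for whose
t-structures all $\cV_i$ are standard and which induces the $\cG_i$. For two
such collections
\begin{equation}\label{eq:dist}
d(\cG,\cG')=\max_i d(\cG_i,\cG'_i).
\end{equation}
\end{prop}
\begin{proof}
By induction we may assume $L=1$ and write $\cV=\cV_1$. By
Lemma~\ref{lem:unique} and its dual the only candidate is
\begin{align*}
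\cG(>\theta)&=\{E:\ \pi E\in\cG_0(>\theta),\ \Hom(E,\cG_1(\leq\theta))=0\},\\
\cG(\leq\theta)&=\{E:\ \pi E\in\cG_0(\leq\theta),\ \Hom(\cG_1(>\theta),E)=0\}.
\end{align*}
We show that this is a t-structure. Equation~\eqref{eq:dist} can then be
read off from the formulas, and comparison with $\cP_\cA$ shows boundedness.

A map $E\to F$ from the first category to the second vanishes in
$\cD/\cV$, so it factors through some $U\in\cV$. The map $U\to F$ factors
through the truncation $U_{\leq\theta}$, and $\Hom(E,U_{\leq\theta})=0$. Hence
the map is zero.

Now let $E$ be arbitrary, say $E\in\cA[\geq a]$. By Lemma~\ref{lem:approx} we
can represent $(\pi E)_{\leq\theta}$ by an object $B$ with
$\Hom(\cV\cap\cA[\geq-N],B)=0$, where $N$ is as large as we like. In
particular $B\in\cG(\leq\theta)$. The truncation map $\pi E\to\pi B$ is a roof
$E\leftarrow E_1\to B$ whose left arrow has a cone $U_1\in\cV$. The map
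$E\to U_1$ factors through the truncation of $U_1$ in $\cA[\geq a]$, so we may
assume $U_1\in\cA[\geq a]$. Then $\Hom(U_1[-1],B)=0$, and the roof comes from a
map $E\to B$.

Let $F$ be the fibre of this map. Take a triangle $F'\to F\to U$ from
Lemma~\ref{lem:approx} with $\Hom(F',\cG_1(\leq\theta))=0$, and let $A$ be the
fibre of $F\to U_{\leq\theta}$. It is an extension of $U_{>\theta}$ by $F'$, so
$A\in\cG(>\theta)$. The cone of $A\to E$ is an extension of $B$ by
$U_{\leq\theta}$, so it lies in $\cG(\leq\theta)$.
\end{proof}

\subsection{Almost compatible central charges}
The simples of $\cA$ split $\Lambda$ as $K(\cD/\cV)\oplus K(\cV)$. We extend
functionals on a summand by zero. The following estimate is the heart of
the construction. Its right hand side does not involve the composition
factors of $E$ in $\cV$.

\begin{lemma}\label{lem:positivity}
For every $M$ there is a constant $C$ with the following property. Let
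$\cG$ be glued from a phase filtration on $\cD/\cV$ and the slicing of a
stability condition $\sigma'=(Z',\cP')$ on $\cV$. Suppose
$d(\cG,\cP_\cA)\leq M$ and $m_{\sigma'}\leq\delta\ell$ on $\cV$. Then
\[ \Im\big(e(\theta)Z'(E)\big)\geq-C\delta\,\bar\ell(E)
\qquad\text{for all $\theta$ and all }E\in\cG(\theta,\theta+1]. \]
\end{lemma}
\begin{proof}
After a shift we have $0\leq\theta<1$. Apply Lemma~\ref{lem:approx} with
$N\geq M+3$. Neither $E$ nor $E'[1]$ has non-zero maps to $\cP'(\leq\theta)$,
so $U\in\cP'(>\theta)$. Dually $U'\in\cP'(\leq\theta+1)$. The cone $F$ of
$E'\to E''$ lies in $\cV$ and satisfies $\ell(F)\leq2C\bar\ell(E)$. The
octahedral axiom gives a triangle $U'\to U\to F$.

Let $H_k=H^{-k}$ be homology with respect to the heart
$\cP'(\theta,\theta+1]$. Then $H_k(U)=0$ for $k<0$ and $H_k(U')=0$ for
$k\geq1$. Hence $H_k(U)$ embeds in $H_k(F)$ for $k\geq1$. The function
$y=\Im(e(\theta)Z')$ is additive and non-negative on this heart. Therefore
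\[
y(U)=\sum_{k\geq0}(-1)^ky(H_kU)\geq-\sum_{k\geq1}y(H_kF)
\geq-m_{\sigma'}(F)\geq-2C\delta\bar\ell(E).
\]
Moreover $|y(E')|\leq\delta\ell(E')\leq C\delta\bar\ell(E)$. Now add the two
estimates.
\end{proof}

Let $0<\eta<1/2$. We call $Z\colon\Lambda\to\bC$ \emph{$\eta$-compatible}
with a phase filtration $\cG$ if
\[ \Im(e(\theta)Z(E))>0\qquad\text{for all $\theta$ and all }
0\neq E\in\cG(\theta+\eta,\theta+1-\eta]. \]
It is then $(\eta+\eta')$-compatible with every $\cG'$ such that
$d(\cG,\cG')<\eta'$.

\begin{lemma}\label{lem:apriori}
Let $(Z,\cP)$ be a stability condition with $d(\cP,\cG)<1/2$. If $Z$ is
$\eta$-compatible with $\cG$, then $d(\cP,\cG)\leq\eta$.
\end{lemma}
\begin{proof}
Choose $a<1/2$ larger than $\eta$ and $d(\cP,\cG)$, and let
$E\in\cP(\phi)\subset\cG(\phi-a,\phi+a]$. Let $F\to E\to F'$ be the
$\cG$-truncation at $\phi+\eta$. Then $F\in\cG(\phi+\eta,\phi+a]$, so
$\Im(e(\phi)Z(F))>0$ unless $F=0$. On the other hand $F\in\cP(>\phi-1)$, and
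$F$ is an extension of $E$ by $F'[-1]\in\cP(\leq\phi+\eta+a-1)$. Hence
$F\in\cP(\phi-1,\phi]$, which gives $\Im(e(\phi)Z(F))\leq0$. So $F=0$. The
dual argument at $\phi-\eta$ shows that
$\cP(\phi)\subset\cG(\phi-\eta,\phi+\eta]$ for all $\phi$, and the claim
follows.
\end{proof}

\subsection{The plumbing theorem}
Fix a flag $\cV_\bullet$ for $\cA$. A simple has \emph{level} $i$ if it lies
in $\cV_i\setminus\cV_{i+1}$. The simples of level $i$ span
$\Lambda_i\cong K(\gr_i)$, and $\Lambda=\bigoplus\Lambda_i$. Let $\Sigma_i$ be
the component of $\Stab(\gr_i)$ containing the stability conditions with
heart $\bar\cA_i$, and put $\Sigma=\prod\Sigma_i$. For
$\sigma_\bullet=(Z_i,\cP_i)_i\in\Sigma$ let $\cG(\sigma_\bullet)$ be glued from
the $\cP_i$.

For $r\in\bR_{>0}^{L+1}$ we give each simple of level $i$ the weight $r_i$.
Let $\ell_r$ be the weighted total length and $\|\cdot\|_r$ the weighted
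$\ell^1$-norm on $\Lambda$. Put $Z_r=\sum r_iZ_i$. We call $r$
\emph{$\delta$-steep} if $r_{i+1}\leq\delta r_i$ for all $i$.

\begin{theorem}\label{thm:plumb}
Let $K\subset\Sigma$ be compact and $0<\varepsilon\leq1/16$. There are
$\delta,C>0$ such that for all $\sigma_\bullet\in K$ and all $\delta$-steep $r$
there is a unique stability condition $\sigma=(Z_r,\cP)$ on $\cD$ with
$d(\cP,\cG(\sigma_\bullet))\leq\varepsilon$. It lies in the component of $\cA$,
depends continuously on $(\sigma_\bullet,r)$, and satisfies
\begin{equation}\label{eq:mass}
C^{-1}\ell_r\leq m_\sigma\leq C\ell_r .
\end{equation}
\end{theorem}
We call $\sigma$ the \emph{plumbing} of $\sigma_\bullet$ with weights $r$.

\begin{proof}
Uniqueness is (B1), and continuity follows from (B1), (B2)
and~\eqref{eq:dist}. We prove the rest by induction on $L$. The case $L=0$
follows from~\eqref{eq:mass2}, so let $L\geq1$. We may assume $r_0=1$.

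Enlarge $K$ so that it is connected and contains the tuple
$\sigma^c_\bullet$ of central stability conditions. Choose $\rho>0$ and a
compact set $K'\supset K$ with the following property. If
$\sigma_\bullet\in K$ and $|\wt Z_i(S)-Z_i(S)|\leq\rho$ for all simples $S$,
then $\wt Z_\bullet$ is the charge of some $\wt\sigma_\bullet\in K'$ with
$d(\cG(\wt\sigma_\bullet),\cG(\sigma_\bullet))<1/8$.

\smallskip
\emph{Step 1. If $\delta$ is small, then $Z_r$ is $\varepsilon$-compatible
with $\cG(\sigma_\bullet)$ for all $\sigma_\bullet\in K'$.}
By induction, with $\varepsilon/2$ in place of $\varepsilon$, the levels
$i\geq1$ have a plumbing $\sigma'=(Z',\cP')$ on $\cV_1$. It satisfies
$m_{\sigma'}\leq C'\delta\ell$, with a constant $C'$ that stays fixed as
$\delta$ shrinks. Let $\cG'$ be glued from $\cP_0$ and $\cP'$, so that
$d(\cG',\cG(\sigma_\bullet))\leq\varepsilon/2$. By compactness
$m_{\sigma_0}(\pi E)\geq c\,\bar\ell(E)$ for some $c>0$.

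Put $\eta=\varepsilon/3$ and let
$0\neq E\in\cG'(\theta+\eta,\theta+1-\eta]$. Since $Z_r=Z_0+Z'$,
Lemma~\ref{lem:positivity} gives
\[ \Im(e(\theta)Z_r(E))\geq\big(c\sin(\pi\eta)-C''\delta\big)\,\bar\ell(E) \]
with a uniform constant $C''$. For small $\delta$ this is positive unless
$E\in\cV_1$. If $E\in\cV_1$, the left hand side is positive because $\sigma'$
is a stability condition. So $Z_r$ is $\eta$-compatible with $\cG'$, and the
claim follows.

\smallskip
\emph{Step 2. Let $\sigma_\bullet\in K$, and let $(Z_r,\cP)$ be a stability
condition with $d(\cP,\cG(\sigma_\bullet))<1/4$. Then
$d(\cP,\cG(\sigma_\bullet))\leq\varepsilon$, and
$|Z_r(E)|\geq\rho\|E\|_r$ for all semistable $E$.}
The first claim is Step~1 and Lemma~\ref{lem:apriori}. For the second let
$E\in\cP(\phi)$. Choose $f\colon\Lambda\to\bR$ with $f(E)=\|E\|_r$ and
$|f(S)|\leq r_i$ for all simples $S$ of level $i$. The functional
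$\wt Z=Z_r-\rho\,e(-\phi)f$ is the weighted charge of some
$\wt\sigma_\bullet\in K'$ as above. By Step~1 it is $1/4$-compatible with
$\cG(\sigma_\bullet)$. Taking $\theta=\phi-1/2$ we obtain
\[ 0<\Re(e(\phi)\wt Z(E))=|Z_r(E)|-\rho\|E\|_r . \]

\emph{Step 3. Existence.}
There is an integer $M$, independent of $r$, such that every point of $K$
is reached from $\sigma^c_\bullet$ in at most $M$ steps of the following
kind. A step stays in $K$, changes the charge of each simple by less than
$\rho\sin(\pi/16)$, and moves each slicing by less than $1/16$.

For $\sigma^c_\bullet$ the plumbing is $(Z_r,\cP_\cA)$, whose mass is $\ell_r$.
Suppose the plumbing exists before some step. By the inequality of Step~2
we can apply (B2) with constant $1/16$. This gives a stability condition
with the new weighted charge. Its slicing is at distance less than
$1/16+\varepsilon+1/16<1/4$ from the new glued filtration, and Step~2
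improves this bound to $\varepsilon$. By~\eqref{eq:mass2} we can take
$C=2^M$.
\end{proof}

\section{The space of multi-scale stability conditions}

\subsection{Definition and neighborhoods}
\begin{definition}\label{def:X}
A \emph{framed multi-scale stability condition}
$\xi=(\cV_\bullet,\sigma_\bullet)$ consists of a flag for some $\cA\in\fH$ and
a point $\sigma_\bullet$ of the corresponding space $\Sigma$. For $i\geq1$ we
take $\sigma_i$ up to positive rescaling of $Z_i$. The heart $\cA$ is not
part of the data. We denote the set of these by $X$ and put
$\cG(\xi)=\cG(\sigma_\bullet)$.

For $s\in\bR^L$ the \emph{rotation} $s*\xi$ is obtained by applying
$s_1+\dots+s_i\in\bC$ to $\sigma_i$. We define $\MStab^\circ(\cD)$ as the
quotient of $X$ by rotations.
\end{definition}

The points with $L=0$ form $\Stab^\circ(\cD)$. The group $\bC$ acts on all
levels at once, and $G$ acts by transport of structure. Both actions
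commute with rotations.

Let $\cV_\bullet$ be a flag, and suppose the flag $\cV'_\bullet$ of $\xi'\in X$
is a subflag of it. Let $\cV'_j$ be the smallest member of $\cV'_\bullet$ that
contains $\cV_i$. We write $z_i(\xi')$ for the restriction of the charge
$Z'_j$ to $K(\cV_i)$, taken up to positive scalars if $i\geq1$. A
\emph{basic neighborhood} of $\xi=(\cV_\bullet,\sigma_\bullet)$ consists of all
$\xi'$ such that
\begin{itemize}[nosep]
\item the flag of $\xi'$ is a subflag of $\cV_\bullet$,
\item $d(\cG(\xi'),\cG(\xi))$ is less than a given positive number, and
\item each $z_i(\xi')$ is non-zero and lies in a given open neighborhood of
$z_i(\xi)$.
\end{itemize}
The functionals $z_i$ for $\cV_\bullet$ are restrictions of those for
$\cV'_\bullet$. So a basic neighborhood contains a basic neighborhood of each
of its points, and we obtain a topology on $X$. It extends the topology of
$\Stab^\circ(\cD)$, and $\bC\times G$ acts continuously. All quotients of $X$
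carry the quotient topology.

We now construct a chart at $\xi$. For $i\geq1$ choose a simple $S_i$ of
level $i$ with $Z_i(S_i)\neq0$, and normalize charges by $|Z_i(S_i)|=1$. Let
$O$ be a small neighborhood of $\sigma_\bullet$ among the normalized tuples,
on which the charges are coordinates. Let $\delta$ be small and
$(\wt\sigma_\bullet,t)\in O\times[0,\delta)^L$. The $\cV_i$ with $t_i=0$ cut the
flag into blocks $\cV_a\supset\dots\supset\cV_b$. On $\cV_a/\cV_b$ we plumb
$\wt\sigma_a,\dots,\wt\sigma_{b-1}$ with weights
$1,t_{a+1},t_{a+1}t_{a+2},\dots$. This defines
$\Pl(\wt\sigma_\bullet,t)\in X$, and its functionals satisfy
\begin{equation}\label{eq:z}
z_i=\wt Z_i+t_{i+1}z_{i+1}\quad(i<L),\qquad z_L=\wt Z_L .
\end{equation}
We take $O$ and $\delta$ so small that the phase filtrations of all these
points are within $1/8$ of $\cG(\xi)$.

\begin{prop}\label{prop:chart}
The map $\Pl\colon O\times[0,\delta)^L\to X$ is an open embedding.
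\end{prop}
\begin{proof}
Near a given point $x$ the flag can only lose members, and the $z_i$ are
continuous by~\eqref{eq:z}. So for continuity we only need to consider the
phase filtration. Where the set $J=\{i:t_i=0\}$ is constant, it is
continuous by Theorem~\ref{thm:plumb} and~\eqref{eq:dist}. For $x'$ near $x$
let $x''$ be obtained from $x'$ by setting $t_i=0$ for $i\in J(x)$. By (B1),
$\Pl(x')$ is also obtained by plumbing the levels of $\Pl(x'')$, with
parameters that tend to zero as $x'\to x$. Since $\varepsilon$ in
Theorem~\ref{thm:plumb} is arbitrary, the distance between the phase
filtrations of $\Pl(x')$ and $\Pl(x'')$ tends to zero. Hence $\Pl$ is
continuous.

Consider now the points $\xi'$ whose flag is a subflag of $\cV_\bullet$, with
$d(\cG(\xi'),\cG(\xi))<1/4$ and $z_i(\xi')(S_i)\neq0$ for $i\geq1$. Normalize
$|z_i(S_i)|=1$ for $i\geq1$, and put $\wt Z_i=z_i|_{\Lambda_i}$ and
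$t_i=|z_{i-1}(S_i)|$. These are continuous functions of $\xi'$. They
satisfy~\eqref{eq:z}, and $t_i=0$ exactly if $\cV_i$ belongs to the flag of
$\xi'$. The $\xi'$ whose coordinates lie in $O\times[0,\delta)^L$ form an open
set containing the image of $\Pl$. Such a $\xi'$ has the same flag and
charges as $\Pl(\wt\sigma_\bullet,t)$, so the two are equal
by~\eqref{eq:dist} and (B1). This gives a continuous inverse.
\end{proof}

In particular $\Stab^\circ(\cD)$ is dense in $X$. Components of stability
manifolds are second countable, so $\fH$ is countable and $X$ is second
countable.

\subsection{The Hausdorff property}
\begin{lemma}\label{lem:rigid}
Suppose $g\in G$ preserves a flag for $\cA\in\fH$, acts trivially on each
$K(\gr_i)$, and fixes a point of $\Sigma$. Then $g=1$.
\end{lemma}
\begin{proof}
The element $g$ fixes all of $\Sigma$, hence the hearts $\bar\cA_i$, hence
$\cA$ by Lemma~\ref{lem:unique}. It permutes the simples of $\cA$, and the
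permutation is trivial by hypothesis. So $g$ is trivial on $\Lambda$ and
fixes a point of $\Stab^\circ(\cD)$.
\end{proof}

For $1\leq a\leq n$ let $\mu_a(\sigma)$ be the infimum of those $c$ for which
the objects of mass at most $c$ span a sublattice of rank at least $a$.
These \emph{successive minima} are $G$-invariant. For the mass $\ell_r$ they
are the weights of the simples, in increasing order.

\begin{prop}\label{prop:proper}
Suppose $\xi_k\to\xi$ and $\xi'_k=\lambda_kg_k\xi_k\to\xi'$ in $X$, where
$g_k\in G$ and the $\lambda_k\in\bC$ have bounded real parts. Then along a
subsequence $g_k=g$ is constant and $\lambda_k\to\lambda$, and
$\lambda g\xi=\xi'$.

Hence $X$ is a Hausdorff topological manifold with corners, $G$ acts
properly discontinuously on it, and $\bC/2\bZ$ acts properly on $X/G$.
\end{prop}
\begin{proof}
By density we may assume $\xi_k\in\Stab^\circ(\cD)$. Use charts at $\xi$ and
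$\xi'$, with hearts $\cA$ and $\cA'$. For large $k$ the points $\xi_k$ and
$\xi'_k$ are plumbings with weights $r(k)$ and $r'(k)$. The top weights are
$1$ and the successive ratios tend to zero. By~\eqref{eq:mass},
\[ \ell'_{r'(k)}(g_kE)\asymp|e(\lambda_k)|\,\ell_{r(k)}(E), \]
uniformly in $k$ and $E$. Compare the successive minima of the two sides.
It follows that $|e(\lambda_k)|\asymp1$, that the two flags have the same
length and ranks, and that $r_i(k)\asymp r'_i(k)$. After passing to a
subsequence the $\lambda_k$ converge. Replacing $\xi'_k$ by
$(-\lambda_k)\xi'_k$ we may assume $\lambda_k=0$.

If $S\in\cA$ is a simple of level $i$, then $\ell'_{r'(k)}(g_kS)=O(r'_i(k))$.
So $g_kS\in\cV'_i$ for large $k$, and its class in $K(\gr'_i)$ is bounded. By
symmetry $g_k\cV_i=\cV'_i$. Passing to a subsequence, the maps
$K(\gr_i)\to K(\gr'_i)$ induced by $g_k$ are independent of $k$. Then so are
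the charges of the $g_k\sigma_i$. Moreover
\[ d(g_k\cG(\xi),\cG(\xi'))\leq d(\cG(\xi),\cG(\xi_k))+d(\cG(\xi'_k),\cG(\xi'))\to0. \]
By~\eqref{eq:dist} and (B1) the tuple $g_k\sigma_\bullet$ is eventually
constant. By Lemma~\ref{lem:rigid} so is $g_k=g$. Finally $g\xi$ and $\xi'$
are limits of one sequence and have the same flag. They thus have the same
charges and phase filtrations at distance zero, so they are equal.
\end{proof}

\subsection{Twist groups and the complex structure}\label{sec:complex}
\begin{definition}\label{def:twist}
Let $0\neq\cV\neq\cD$ be standard for $\cA\in\fH$. A \emph{twist} of
$(\cA,\cV)$ of degree $m\in2\bZ$ is an element $g\in G$ with $g\cV=\cV$ and
$g\cA=\cA^{(m)}$ that acts trivially on $K(\cV)$ and $K(\cD/\cV)$.
\end{definition}

Equivalently, $g$ acts as $[m]$ on the component of $\Stab(\cV)$ determined
by $\cA$, and trivially on that of $\Stab(\cD/\cV)$. So the twists form a group
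that depends only on $\cV$ and these two components. By
Lemma~\ref{lem:rigid} the degree embeds this group in $2\bZ$.

In this subsection we assume condition~(a) of Theorem~\ref{thm:criterion}.
Let $p\in\MStab^\circ(\cD)$ be represented by
$\xi=(\cV_\bullet,\sigma_\bullet)$, with heart $\cA$. After a rotation we have
$Z_i(S_i)=1$ for $i\geq1$. Let $T_j$ be the twist of $(\cA,\cV_j)$ of smallest
positive degree $m_j$. It depends only on $p$, since the two components can
be read off from the points near $\xi$ with flag $\cD\supset\cV_j$.

The element $T_j$ sends each simple of $\cA$ to the corresponding simple of
$\cA^{(m_j)}$. So it preserves the flag. It acts on $\Sigma_i$ as $[m_j]$ for
$i\geq j$ and trivially for $i<j$. By Lemma~\ref{lem:rigid} the $T_j$
commute, and they generate a group $\Tw\cong\bZ^L$. On $\Lambda_\bQ$ write
$T_j=1+m_j\nu_j$. Then $\nu_j$ kills $K(\cV_j)$ and has image in
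$K(\cV_j)_\bQ$. Hence $\nu_a\nu_b=0$ for $a\leq b$, and by commutativity
\begin{equation}\label{eq:nu}
\nu_a\nu_b=0\qquad\text{for all }a,b.
\end{equation}

Let $M$ be the space of pairs $(\tau,Y)$ of the following kind. The
$\tau_1,\dots,\tau_L$ have arbitrary real part and $\Im\tau_j\in[-\infty,-R)$.
The tuple $Y=(Y_i\colon\Lambda_i\to\bC)_{i=0}^L$ satisfies $Y_i(S_i)=1$ for
$i\geq1$ and lies in a neighborhood $\cY$ of $Z_\bullet$. We put $e(\tau_j)=0$
if $\Im\tau_j=-\infty$. Let $M_0\cong\bR^L$ be the locus where $Y=Z_\bullet$
and all $\Im\tau_j=-\infty$. We let $T_j$ act on $M$ by adding $m_j$ to
$\tau_j$. On $K(\cV_i)$ define
\begin{align*}
w_i(\tau,Y)&=Y_i+e(\tau_{i+1})Y_{i+1}+e(\tau_{i+1}+\tau_{i+2})Y_{i+2}+\cdots,\\
\zeta_i(\tau,Y)&=e\big(\Re(\tau_1+\dots+\tau_i)\big)
\Big(w_i-\sum_{j>i}\tau_j\,w_i\circ\nu_j\Big).
\end{align*}
The functional $w_i\circ\nu_j$ is divisible by $e(\tau_j)$. So the $j$-th
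summand extends continuously by zero to $\Im\tau_j=-\infty$.

\begin{lemma}\label{lem:Phi}
For large $R$ and small $\cY$ there is a unique map $\Phi\colon M\to X$ with
the following properties. The proper members of the flag of $\Phi(\tau,Y)$
are the $\cV_j$ with $\Im\tau_j=-\infty$, its functionals $z_i$ are the
$\zeta_i(\tau,Y)$, and its phase filtration is within $1/4$ of
$\cG(\Re\tau*\xi)$. This map is continuous and $\Tw$-equivariant, and it is a
local homeomorphism near $M_0$.
\end{lemma}
\begin{proof}
Uniqueness follows from (B1). We first work near a point $s\in M_0$. Define
$\zeta^0_i$ like $\zeta_i$, but with all $\nu_j$ replaced by zero. The chart
of Proposition~\ref{prop:chart} at $s*\xi$, written in polar coordinates, is
a local homeomorphism $\Phi^0$ with functionals $\zeta^0_i$. It suffices to
find a local homeomorphism $\Theta(\tau,Y)=(\tau',Y')$ that fixes $M_0$,
preserves the loci $\Im\tau_j=-\infty$, and satisfies
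$\zeta^0_i\circ\Theta=\zeta_i$, up to positive scalars if $i\geq1$.

Write $\tau=\tau'+u$ with $u\in\bC^L$. For finite $\tau$ the required
identities say that on $\Lambda_i$
\begin{equation}\label{eq:theta}
Y'_i=e(u_1+\dots+u_i)\Big(Y_i-\sum_{j>i}\tau_j\,w_i(\tau,Y)\circ\nu_j\Big).
\end{equation}
By~\eqref{eq:nu} the inverse of $1-\sum\tau_j\nu_j$ is $1+\sum\tau_j\nu_j$. So
an equivalent system is
\begin{equation}\label{eq:thetainv}
e(u_1+\dots+u_i)Y_i=Y'_i+\sum_{j>i}(\tau'_j+u_j)\,w_i(\tau',Y')\circ\nu_j .
\end{equation}
In both systems the sums extend continuously to $M$ and vanish along $M_0$.
Evaluate~\eqref{eq:theta} on $S_i$ for $i\geq1$. This determines a unique
small $u$, and then $Y'$, as continuous functions of $(\tau,Y)$. We take this
as the definition of $\Theta$.

Evaluating~\eqref{eq:thetainv} on the $S_i$ and taking logarithms gives an
equation $u=f(u;\tau',Y')$. Here $f$ is continuous, holomorphic in $u$, and
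zero for $(\tau',Y')\in M_0$. By Cauchy's estimates it is a contraction of
the closed unit polydisc when $(\tau',Y')$ is near $s$. Its fixed point
depends continuously on $(\tau',Y')$. This yields a continuous map that is
inverse to $\Theta$ for finite $\tau$, hence everywhere near $s$.

By uniqueness the maps $\Phi^0\circ\Theta$ patch together over a compact
fundamental domain for $\Tw$ in $M_0$. By~\eqref{eq:nu}, and since $m_j$ is
even, adding $m_j$ to $\tau_j$ replaces $\zeta_i$ by $\zeta_i\circ T_j^{-1}$.
Thus the defining properties of $\Phi$ are $\Tw$-equivariant, and $\Phi$
extends to all values of $\Re\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, {\rm(a)$\Rightarrow$(b)}]
The map $M/\Tw\to X/\Tw$ is injective on the compact torus $M_0/\Tw$ and a
local homeomorphism near it, and its target is Hausdorff. So it is an open
embedding after increasing $R$ and shrinking $\cY$.

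Suppose $\Im\tau_j=-\infty$. Adding $s\in\bR$ to $\tau_j$ multiplies $\zeta_i$
by $e(s)$ for $i\geq j$ and does not change the other $\zeta_i$. A path of
stability conditions is determined by its starting point and its charges.
Hence these translations are exactly the rotations of $\Phi(\tau,Y)$. So
$\Phi(M)$ is a union of rotation orbits, and the functions
\[ q_j=e(2\tau_j/m_j)\quad(j=1,\dots,L)\qquad\text{and}\qquad Y \]
identify its image in $\MStab^\circ(\cD)/\Tw$ with the product of a polydisc
and $\cY$. The boundary is $q_1\cdots q_L=0$. Away from it these functions are
holomorphic coordinates on $\Stab^\circ(\cD)/\Tw$, because $\zeta_0$ is
holomorphic and locally injective.

Let $G_p$ be the stabilizer of $p$. It normalizes $\Tw$. The group $G$ acts
properly and $\Tw$ acts cocompactly on the fibre $\Phi(M_0)$ over $p$. Hence
this fibre is closed and $G_p/\Tw$ is finite. For the same reason, after
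shrinking $M$, we have $g\Phi(M)\cap\Phi(M)=\emptyset$ for $g\notin G_p$.
Intersecting the finitely many $G_p$-translates of $\Phi(M)$, we find that a
neighborhood of $p$ in $\MStab^\circ(\cD)/G$ is the quotient of an open
subset of $\bC^n$ by $G_p/\Tw$. This group acts continuously, and
holomorphically off the boundary. By Riemann's extension theorem it acts
holomorphically.

Let $p'$ be another point of this chart. Its twist group is generated by
the $T_j$ with $q_j(p')=0$, so it is the stabilizer of $p'$ in $\Tw$. A small
chart at $p'$ therefore embeds in the chart at $p$. The embedding is
holomorphic, again by Riemann's theorem. So the charts form an orbifold
atlas. Two distinct points of $\MStab^\circ(\cD)/G$ have disjoint compact
preimages in the Hausdorff space $X/G$. These are separated by the images
of sets of the form $\Phi(M)$, so $\MStab^\circ(\cD)/G$ is Hausdorff.

The charts also show that $X/G\to\MStab^\circ(\cD)/G$ is proper. By
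Proposition~\ref{prop:proper} the group $\bC/2\bZ\cong\bC^*$ acts properly on
the target. The action is holomorphic by Riemann's theorem, and it
preserves the boundary strata. It rescales $Z_0\neq0$, so its stabilizers are
countable and hence finite. Transversal slices give the orbifold charts of
the quotient.
\end{proof}

\subsection{Why twists are necessary}
The implication (b)$\Rightarrow$(c) is clear. For the remaining one we need
a reformulation of~(a).

\begin{lemma}\label{lem:periodic}
If $(\cA,\cV)$ has a non-trivial twist, the hearts $\cA^{(m)}$, $m\in\bZ$, lie
in finitely many $G$-orbits. Otherwise each $G$-orbit contains only finitely
many of them.
\end{lemma}
\begin{proof}
A twist of degree $m$ sends $\cA^{(l)}$ to $\cA^{(l+m)}$. Conversely, suppose
one orbit contains infinitely many of these hearts. Since there are only
$n!$ ways to match simples, there are $l\neq m$ of equal parity and $g\in G$
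with $g\cA^{(l)}=\cA^{(m)}$ that respects the natural bijection of simples.
This $g$ is a twist of degree $m-l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, {\rm(c)$\Rightarrow$(a)}]
Suppose $(\cA,\cV)$ has no non-trivial twist. For $0<t\leq1$ let
$\gamma_m(t)$ be the stability condition with heart $\cA^{(m)}$ and with charge
$t\ii$ on the simples in $\cV$ and $\ii$ on the others. It is a plumbing of
central stability conditions, so it converges in $X$ as $t\to0$. The limits
for different $m$ are rotations of each other. They define one point
$p\in\bC\backslash\MStab^\circ(\cD)/G$. Suppose $p$ has a compact neighborhood
$K$. Choose $t_m>0$ such that $x_m=\gamma_m(t_m)$ maps into $K$.

Suppose a sequence $\lambda_kg_kx_{m_k}$ converges in $X$. Each of its
slicings has a single occupied phase modulo $\bZ$. Two such slicings at
distance less than $1/2$ have the same non-zero slices. So the hearts
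$\cA^{(m_k)}$ eventually lie in one $G$-orbit, and $m_k$ is bounded by
Lemma~\ref{lem:periodic}. By Proposition~\ref{prop:proper} the limit lies in
the $\bC\times G$-orbit of one of the $x_{m_k}$.

Thus every union of orbits of points $x_m$ is closed in $X$. It consists of
interior points, so it is invariant under rotations. The images of the
$x_m$ therefore form a closed discrete subset of $K$. By
Lemma~\ref{lem:periodic} this subset is infinite, a contradiction.
\end{proof}

\begin{rem}
The failure is not caused by our choice of a fine topology. Take any
coarser Hausdorff topology in which the $\gamma_m(1)$ do not accumulate at
$p$, and in which no sequence $\gamma_m(t_m)$ accumulates at a point other
than $p$. If $p$ had arbitrarily small compact neighborhoods, almost all
paths $\gamma_m$ would cross the frontier of one of them. The crossing
points would accumulate on that frontier, which is excluded.
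\end{rem}

\subsection{Compactness}
\begin{theorem}\label{thm:compact}
Suppose that the heart of every $\sigma\in\Stab^\circ(\cD)$ lies in $\fH$ and
has finitely many torsion pairs, and that $\fH/G$ is finite. Then
$\bC\backslash\MStab^\circ(\cD)/G$ is a compact complex orbifold.
\end{theorem}
\begin{proof}
Twists exist by Lemma~\ref{lem:periodic}, so it remains to show that
$\bC\backslash X/G$ is compact. Distinct phases in $(0,1]$ of semistable
objects define distinct torsion pairs. So the number of these phases is
bounded independently of $\sigma$. Hence there is $\beta>0$ such that every
$\bC$-orbit in $\Stab^\circ(\cD)$ meets one of the following sets $K_\cA$,
$\cA\in\fH$. The set $K_\cA$ consists of the stability conditions with heart
$\cA$ whose simples have phases in $[\beta,1-\beta]$ and largest mass $1$.

We claim that $K_\cA$ has compact closure in the metrizable space $X$. Given
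a sequence in $K_\cA$, pass to a subsequence along which the phases of the
simples converge and their mass ratios converge in $[0,\infty]$. As in
\cite{BMS}, ordering the simples by the size of their masses defines a flag.
The charges then have the form $\sum r_i(k)Z_i(k)$, where the successive
ratios of the weights tend to zero. The $Z_i(k)$ define stability conditions
$\sigma_i(k)$ with heart $\bar\cA_i$, and these converge in $\Sigma_i$. Both
the given slicing and $\cG(\sigma_\bullet(k))$ are within $1/2-\beta$ of
$\cP_\cA$. By (B1) and Theorem~\ref{thm:plumb} with $\varepsilon<2\beta$, the
sequence eventually consists of the plumbings of the $\sigma_\bullet(k)$. It
converges by Proposition~\ref{prop:chart}.

Since $\fH/G$ is finite, the closures of the $K_\cA$ have compact image in
the Hausdorff space $\bC\backslash X/G$. This image is dense, so it is the
whole space.
\end{proof}

\section{Quiver categories and examples}

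\subsection{Dynkin quivers}
\begin{proof}[Proof of Theorem~\ref{thm:dynkin}]
By \cite{QW} the component $\Stab^\circ(\cD)$ is of finite type for all
$N\geq2$. This means that its hearts are finite, have finitely many torsion
pairs, are closed under tilting, and are connected by simple tilts. In
particular they all lie in $\fH$. The group of spherical twists has finitely
many orbits on them. For $N=2$ it acts transitively \cite{QW}. For $N\geq3$
the orbits correspond to the finitely many cluster tilting sets of the
$(N-1)$-cluster category of $Q$ \cite{KQ}. Now apply
Theorems~\ref{thm:criterion} and~\ref{thm:compact}.
\end{proof}

\begin{rem}\label{rem:BMS}
In \cite{BMS} a multi-scale stability condition is given by nested hearts
$\cA_L\subset\dots\subset\cA_0$ and charges $Z_i$, and it is called reachable
if $\cA_0$ supports a point of $\Stab^\circ(\cD)$. A point $\xi\in X$ gives such
data through $\cA_i=\cG(\xi)(0,1]\cap\cV_i$, and the two equivalence relations
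agree. In Dynkin type we obtain exactly the reachable data. Indeed, the
proof of Theorem~\ref{thm:compact} shows that $\cG(\xi)(0,1]$ is a shift of a
tilt of a heart in $\fH$, so it lies in $\fH$. Conversely, for reachable
data $\cA_0$ lies in $\fH$ and the $\cA_i$ are Serre subcategories of it.
\end{rem}

\subsection{Finite mutation type}
From now on $(Q,W)$ is as in Theorem~\ref{thm:quivers}. By \cite{KY}, a heart
obtained from the standard one by simple tilts is the image of the standard
heart under an equivalence $\pvd\Gamma(Q',W')\to\cD$. Here $(Q',W')$ is the
corresponding iterated mutation. The quiver $Q'$ records the dimensions of
$\Ext^1$ between the simples, so it depends only on the $G$-orbit of the
heart. Let $\fH_0$ be the set of these hearts.

\begin{proof}[Proof of Theorem~\ref{thm:quivers}{\rm(i)}]
Right-equivalence and rescaling of the potential do not change the
isomorphism class of the Ginzburg algebra. So $\fH_0$ meets only finitely
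many $G$-orbits. By Lemma~\ref{lem:periodic} and
Theorem~\ref{thm:criterion} it suffices to prove $\fH=G\fH_0$. The Serre
tilts at $\cD$ itself are shifts. So let $\cA\in\fH_0$, say with quiver $Q$,
and let $\cV$ correspond to a proper full subquiver $Q_I$. We show that
$\cA^{(\pm1)}\in\fH_0$.

By \cite{Mil}, a connected quiver of finite mutation type has a maximal green
sequence unless it comes from a once-punctured closed surface or is one of
the two quivers of type $X_7$. No component $Q'$ of $Q_I$ is such an
exception, for the following reasons.
\begin{itemize}[nosep]
\item If $Q$ has a maximal green sequence, so does $Q'$, by \cite{Mul}.
\item If $Q$ comes from a once-punctured closed surface, then $Q'$ comes from
a surface \cite{FST} and is not of type $X_7$. In the quiver of a
once-punctured closed surface every vertex has valency four. This holds in
the connected quiver $Q$, so it fails in $Q'$.
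\item If $Q$ is of type $X_7$, an exceptional $Q'$ would have $6g-3\leq6$
vertices and be the Markov quiver. This is not a subquiver of either
quiver of type $X_7$, see the list in \cite{DO}.
\end{itemize}
Hence $Q_I$ and its opposite have maximal green sequences.

Tilt forward along such a sequence. Tilts at simples in $\cV$ keep $\cV$
standard and do not change the quotient heart. The classes of the simples
in $\cV$ change by the mutation rule for $c$-vectors, see \cite{DK}. Each
tilted simple has a positive class and so lies in $\cB=\cA\cap\cV$. The hearts
of $\cV$ therefore stay between $\cB$ and $\cB[1]$. At the end all classes are
negative, so the heart of $\cV$ is $\cB[1]$. By Lemma~\ref{lem:unique} we have
reached $\cA^{(1)}$. The dual argument gives $\cA^{(-1)}$.
\end{proof}

\subsection{Infinite mutation type}
\begin{proof}[Proof of Theorem~\ref{thm:quivers}{\rm(ii)}]
Some $\cA\in\fH_0$ has simples $S,S'$ with $\dim\Ext^1(S,S')=b\geq3$, for
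otherwise the mutation class would be finite. The quiver is connected and
has at least three vertices, so a third vertex $v$ is adjacent to $S$ or
$S'$. Let $\cV$ be generated by $S$ and $S'$. Since $\Ext^1(S',S)=0$, tilting
forward at $S$ and then at $S'$ gives $\cA^{(1)}$. So the quivers of the
$\cA^{(m)}$ arise by mutating alternately at these two vertices.

Index this doubly infinite sequence of mutations by $k\in\bZ$. Orient the
quivers so that the $b$ arrows start at the vertex about to be mutated, and
let $x_k$ be the signed number of arrows from $v$ to that vertex. The signed
number of arrows from $v$ to the other vertex is then $-x_{k-1}$. The
mutation rule reads
\[ x_{k+1}+x_{k-1}=b\max(x_k,0). \]
Suppose $(\cA,\cV)$ has a non-trivial twist. Then the sequence is bounded by
Lemma~\ref{lem:periodic}. Since $b>2$, its maximum cannot be positive. So
all $x_k\leq0$ and $x_{k+1}+x_{k-1}=0$. Thus the sequence is zero, contrary to
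the choice of $v$.

By Theorem~\ref{thm:criterion} some point of $\bC\backslash\mathcal M$ has no
compact neighborhood. The same holds in $\mathcal M$, because the projection
is open.
\end{proof}

For instance, this applies to the acyclic quiver
$1\rightrightarrows2\to3$. Without the Calabi--Yau property, twists can be
missing even in finite type.

\begin{example}\label{ex:A2}
Let $\cD$ be the bounded derived category of the $A_2$-quiver. Its stability
manifold is of finite type \cite{QW}, hence of tame type in the sense of
\cite{BMS}, and Lemma~\ref{lem:silting} applies. Let $S,S'$ be the simple
modules, with $\Ext^1(S,S')\neq0$, and let $S'$ generate $\cV$. For $m\geq0$ the
simples of $\cA^{(-m)}$ are $S$ and $S'[-m]$. The only non-zero extension
group between them has degree $m+1$. So these hearts lie in distinct orbits,
and $\MStab^\circ(\cD)/\Aut(\cD)$ is not locally compact.
\end{example}

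\subsection{Compactness characterizes Dynkin type}
\begin{proof}[Proof of Theorem~\ref{thm:quivers}{\rm(iii)}]
If $Q$ is mutation equivalent to a Dynkin quiver, apply
Theorem~\ref{thm:dynkin} with $N=3$. Otherwise, by \cite[Theorem~1.8]{FZ},
some $\cA\in\fH_0$ has simples with $\dim\Ext^1(S,S')\geq2$. Suppose
$\bC\backslash\mathcal M$ is compact. Then twists exist by
Theorem~\ref{thm:criterion}. So $X/G\to\mathcal M$ is proper, and
$\bC\backslash X/G$ is compact.

We use the degeneration pointed out in \cite[Section~1.2]{BMS}. For $k\geq3$
let $\sigma_k$ have heart $\cA$ and charge
\[ Z(S)=-1+\ii/k,\qquad Z(S')=1+\ii/k, \]
with $Z=\ii$ on the other simples. Non-proportional classes in
$\Ext^1(S,S')$ give non-isomorphic stable objects $E_1,E_2$ of phase $1/2$ and
mass $2/k$. The class of any object of mass less than $1$ is a multiple of
$[S]+[S']$. Hence $\mu_1(\sigma_k)=2/k$ and $\mu_2(\sigma_k)\geq1$.

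Along a subsequence, suitable translates $\lambda_kg_k\sigma_k$ converge to
some $(\cV_\bullet,\sigma_\bullet)\in X$. Since $\mu_2/\mu_1\to\infty$, the
estimate~\eqref{eq:mass} shows that the heart of the lowest level $\cV_L$ has
a single simple. It also shows that $F_j=g_kE_j$ lies in $\cV_L$ for $j=1,2$
and large $k$.

Let $a_j\leq b_j$ be the smallest and largest shift of this heart in which
$F_j$ has cohomology. Between any two non-zero objects of a finite heart
with one simple there is a non-zero map. Therefore
\[ \Hom(F_1,F_2[a_1-b_2])\neq0\qquad\text{and}\qquad
\Hom(F_2,F_1[a_2-b_1])\neq0 . \]
The two exponents have non-positive sum, so one of them is non-positive.
This is impossible for non-isomorphic stable objects of the same phase.
\end{proof}

\begin{thebibliography}{BCGGM}
\bibitem[AI]{AI} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated
categories}, J. London Math. Soc. 85 (2012).
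\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner, J.~Heller, \emph{$K$-theoretic
obstructions to bounded t-structures}, Invent. Math. 216 (2019).
\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky,
M.~M\"oller, \emph{The moduli space of multi-scale differentials},
arXiv:1910.13492.
\bibitem[BDL]{BDL} A.~Bapat, A.~Deopurkar, A.~Licata, \emph{A Thurston
compactification of the space of stability conditions}, arXiv:2011.07908.
\bibitem[BMS]{BMS} A.~Barbieri, M.~M\"oller, J.~So, \emph{A smooth
compactification of spaces of stability conditions: the case of the
$A_n$-quiver}, arXiv:2312.02686.
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).
\bibitem[Bol]{Bol} B.~Bolognese, \emph{A local compactification of the
Bridgeland stability manifold}, Adv. Geom. 23 (2023).
\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on
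triangulated categories}, Ann. of Math. 166 (2007).
\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3
surfaces}, Duke Math. J. 141 (2008).
\bibitem[BS]{BS} T.~Bridgeland, I.~Smith, \emph{Quadratic differentials as
stability conditions}, Publ. Math. IH\'ES 121 (2015).
\bibitem[BPPW]{BPPW} N.~Broomhead, D.~Pauksztello, D.~Ploog, J.~Woolf,
\emph{Partial compactification of stability manifolds via massless semistable
objects}, arXiv:2208.03173.
\bibitem[BR]{BR} A.~Buan, I.~Reiten, \emph{Acyclic quivers of finite mutation
type}, Int. Math. Res. Not. (2006).
\bibitem[CR]{CR} J.~Chuang, R.~Rouquier, \emph{Perverse equivalences},
preprint.
\bibitem[CP]{CP} J.~Collins, A.~Polishchuk, \emph{Gluing stability
conditions}, Adv. Theor. Math. Phys. 14 (2010).
\bibitem[DK]{DK} L.~Demonet, B.~Keller, \emph{A survey on maximal green
sequences}, arXiv:1904.09247.
\bibitem[DO]{DO} H.~Derksen, T.~Owen, \emph{New graphs of finite mutation
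type}, Electron. J. Combin. 15 (2008).
\bibitem[FST]{FST} S.~Fomin, M.~Shapiro, D.~Thurston, \emph{Cluster algebras
and triangulated surfaces I}, Acta Math. 201 (2008).
\bibitem[FZ]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras II: finite
type classification}, Invent. Math. 154 (2003).
\bibitem[GLS]{GLS} C.~Gei\ss, D.~Labardini-Fragoso, J.~Schr\"oer, \emph{The
representation type of Jacobian algebras}, Adv. Math. 290 (2016).
\bibitem[HLR]{HLR} D.~Halpern-Leistner, A.-A.~Robotis, \emph{The space of
augmented stability conditions}, arXiv:2501.00710.
\bibitem[Ike]{Ike} A.~Ikeda, \emph{Mass growth of objects and categorical
entropy}, Nagoya Math. J. 244 (2021).
\bibitem[KaY]{KaY} M.~Kalck, D.~Yang, \emph{Relative singularity categories I:
Auslander resolutions}, Adv. Math. 301 (2016).
\bibitem[KY]{KY} B.~Keller, D.~Yang, \emph{Derived equivalences from mutations
of quivers with potential}, Adv. Math. 226 (2011).
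\bibitem[KQ]{KQ} A.~King, Y.~Qiu, \emph{Exchange graphs and Ext quivers}, Adv.
Math. 285 (2015).
\bibitem[Mil]{Mil} M.~Mills, \emph{Maximal green sequences for quivers of
finite mutation type}, Adv. Math. 319 (2017).
\bibitem[Mul]{Mul} G.~Muller, \emph{The existence of a maximal green sequence
is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).
\bibitem[QW]{QW} Y.~Qiu, J.~Woolf, \emph{Contractible stability spaces and
faithful braid group actions}, Geom. Topol. 22 (2018).
\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. 22 (1973).
\end{thebibliography}

\end{document}
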